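\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Col}{Col}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\power}{\mathcal{P}}
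\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\res}{{\upharpoonright}}

\title{Sharp Restrictions on Forcings That Change Cofinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hayut and Karagila showed that if a reflective forcing gives $\kappa$ uncountable cofinality $\mu$ and keeps it a strong limit, then $\kappa$ is $\mu$-Mahlo. We extend this theorem to forcings which may add subsets to $\mu$ and need not keep $\kappa$ a strong limit, and we prove both of their conjectures about its optimality. Consistently, the first $\omega_1$-Mahlo cardinal carries a reflective forcing which preserves all cardinals, and the exact strength of this is $o(\kappa)=\omega_1$. Consistently, a weakly homogeneous forcing gives the first inaccessible cardinal countable cofinality and adds no bounded subsets to it.
\end{abstract}
\maketitle

\section{Introduction}

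How large must a regular cardinal $\kappa$ be, if a well-behaved forcing can make it singular? Some requirement on the forcing is needed for this question to have content. Below a Woodin cardinal, the stationary tower can give any inaccessible cardinal countable cofinality without adding bounded subsets (see \cite{Larson}). Hayut and Karagila \cite{HK} considered weak homogeneity, and a related property which they called being $(\kappa,\mu)$-reflective, where $\mu>\omega$ is the new cofinality. A reflective forcing adds no subsets to $\mu$, and the ground model can tell which of its subsets of $\kappa$ will be stationary. They proved that such a forcing changes some cofinality below $\kappa$. If it also keeps $\kappa$ a strong limit, then in the ground model $\kappa$ is $\mu$-Mahlo, $\square(\kappa)$ fails, and a form of simultaneous stationary reflection holds.

Their paper ends with two conjectures about the limits of this theorem. The first says that it has no analogue for countable cofinality: consistently, some weakly homogeneous forcing makes the first inaccessible $\omega$-cofinal and adds no bounded subsets. The second says that the degree of Mahloness is exact: consistently, the first $\omega_1$-Mahlo cardinal $\kappa$ carries a $(\kappa,\omega_1)$-reflective forcing. Later work on HOD is close in spirit to the restrictions themselves. Goldberg \cite{Goldberg} studied inner models to which the $\omega$-club filters are amenable, and Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP}, continuing work of Goldberg and Poveda, showed that a singular cardinal of uncountable cofinality is never the first ordinal whose cofinality HOD gets wrong. We know of no earlier solution to either conjecture.

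In Section~\ref{sec:zfc} we obtain the restrictions without assuming that $\power(\mu)$ is preserved or that $\kappa$ stays a strong limit. Reflection and the failure of square, both in stronger forms, need only that $\kappa$ is not collapsed to $\mu$. If $\kappa$ stays a cardinal, then it is weakly $\mu$-Mahlo. The two sections which follow contain the main results. In Section~\ref{sec:mahlo} we prove the second conjecture, for every regular uncountable $\mu$, with a forcing that preserves all cardinals, and from the optimal hypothesis $o(\kappa)=\mu$. In Section~\ref{sec:inacc} we prove the first conjecture from a strongly compact cardinal with an inaccessible above it.

We work in $\ZFC$ and follow \cite{Jech}. Stronger conditions are smaller, and generic extensions are discussed as though $V$ were countable. A cardinal is (weakly) $\eta$-Mahlo if it is (weakly) inaccessible and, for each $\xi<\eta$, the (weakly) $\xi$-Mahlo cardinals are stationary in it. The standard facts on Easton iterations and on lifting embeddings can be found in \cite{Cummings}.

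\section{Weakly Reflective Forcing}\label{sec:zfc}

Let $\kappa>\mu>\omega$ be regular. Recall from \cite{HK} that $\PP$ is \emph{$(\kappa,\mu)$-reflective} if it adds no subsets to $\mu$, and there are a name $\dot c$ for an increasing, continuous and cofinal map from $\mu$ to $\kappa$ and an ideal $I\in V$ with the following property: for each stationary $X\subseteq\kappa$ in $V$, it is forced that $X\in I$ if and only if $\dot c^{-1}(X)$ is non-stationary. We keep only part of this.

\begin{definition}
$\PP$ is \emph{weakly $(\kappa,\mu)$-reflective} if it forces $\cf(\kappa)=\mu<|\kappa|$, and for every $X\subseteq\kappa$ in $V$, the trivial condition decides whether $X$ is stationary.
\end{definition}

Reflective forcings have this property. So does any weakly homogeneous forcing which forces $\cf(\kappa)=\mu<|\kappa|$. Let $I$ be the ideal of sets which are forced to be non-stationary. It is $\mu$-complete and contains the non-stationary sets of $V$. In this section ``almost all'' means all outside a set in $I$.

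A $\square(\kappa,{<}\mu)$ sequence assigns to each limit $\alpha<\kappa$ a nonempty family $\cC_\alpha$ of fewer than $\mu$ clubs of $\alpha$, so that $C\cap\delta\in\cC_\delta$ whenever $C\in\cC_\alpha$ and $\delta\in\acc C$. It is required to have no \emph{thread}, that is, no club $C\subseteq\kappa$ with $C\cap\delta\in\cC_\delta$ for all $\delta\in\acc C$.

\begin{theorem}\label{thm:zfc}
Let $\PP$ be weakly $(\kappa,\mu)$-reflective, and let $T$ be the set of limit $\alpha<\kappa$ such that some condition forces $\cf(\alpha)\neq\mu$. The following hold in $V$.
\begin{enumerate}
\item Almost all $\alpha$ have cofinality greater than $\mu$. So $\PP$ changes the cofinality of every point of some club of the extension.
\item Every stationary subset of $T$ reflects at almost all $\alpha$. So any fewer than $\mu$ such sets reflect simultaneously.
\item There is no $\square(\kappa,{<}\mu)$ sequence.
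\item If some condition forces that $\kappa$ is a cardinal, then $\kappa$ is weakly $\mu$-Mahlo.
\end{enumerate}
\end{theorem}

The forcing $\Col(\mu,\kappa)$ shows that the requirement $\mu<|\kappa|$ cannot be dropped. The counting of intervals which gives (1) and the first step of (4) is an argument of Goldberg \cite[Section~2]{Goldberg}.

\begin{proof}
In a generic extension, $c\colon\mu\to\kappa$ will denote an increasing, continuous and cofinal map. The limit points of $\rng c$ have cofinality less than $\mu$ there, so almost all ordinals are in $T$.

\begin{lemma}\label{lem:normal}
Let $A\subseteq\kappa$ be a set of limit ordinals.
\begin{enumerate}
\item[(a)] For every regressive $f$ on $A$ there is $\beta<\kappa$ such that $f(\alpha)<\beta$ for almost all $\alpha\in A$.
\item[(b)] Let $C_\alpha$ be a club in $\alpha$ for $\alpha\in A$. There is $g\colon\kappa\to\kappa$ such that for each $\beta$, $C_\alpha$ meets $[\beta,g(\beta))$ for almost all $\alpha\in A$. If $\delta\in T$ is closed under $g$, then $\delta\in\acc C_\alpha$ for almost all $\alpha\in A$.
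\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma]
If (a) fails, then for each $\beta$ the set $\{\alpha\in A\mid f(\alpha)\geq\beta\}$ is stationary in the extension. For limit $i$ with $c(i)$ in this set, choose $i'<i$ with $f(c(i))<c(i')$. Fodor's lemma on $\mu$ gives $\beta'<\kappa$ with $f^{-1}[\beta,\beta')\notin I$. Iterating the map $\beta\mapsto\beta'$ in $V$, we get $\kappa$ pairwise disjoint sets outside $I$. All of them meet $\rng c$, contrary to $\mu<|\kappa|$.

For (b), obtain $g(\beta)$ by applying (a) to $\alpha\mapsto\min(C_\alpha\setminus\beta)$. Suppose that $\delta\in T$ is closed under $g$. The sets
\[B_\beta=\{\alpha\in A\setminus(\delta+1)\mid C_\alpha\cap[\beta,\delta)=\varnothing\},\qquad\beta<\delta,\]
are in $I$ and increase with $\beta$. Go to an extension in which $\cf(\delta)\neq\mu$. If $\cf(\delta)<\mu$, their union is non-stationary by completeness. If $\cf(\delta)>\mu$, then $B_\beta\cap\rng c$ is eventually constant, and again the union is non-stationary. So the union is in $I$.
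\end{proof}

Suppose that $\lambda<\kappa$ and that some condition forces $|\lambda|<|\kappa|$. We claim that the set $A$ of limit ordinals of cofinality at most $\lambda$ is in $I$. Otherwise apply the lemma to clubs $C_\alpha$ of order type at most $\lambda$. There are $\kappa$ pairwise disjoint intervals of the form $[\beta,g(\beta))$, and each meets $C_\alpha$ for some $\alpha\in A\cap\rng c$. So $|\kappa|\leq\mu\cdot|\lambda|$ in every extension, a contradiction. Taking $\lambda=\mu$ gives (1).

For (2), let $S\subseteq T$ be stationary. Let $A$ be the set of limit $\alpha$ which have a club $C_\alpha$ disjoint from $S$, and take $\delta\in S$ closed under the corresponding $g$. Then $\delta\in C_\alpha$ for almost all $\alpha\in A$, and also for none of them. So $A\in I$.

For (3), suppose that $\tup{\cC_\alpha}$ is such a sequence, choose $C_\alpha\in\cC_\alpha$, and let $E\subseteq T$ be the set of closure points of $g$ of cofinality $\omega$. For $\delta\in E$ let
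\[L_\delta=\{x\in\cC_\delta\mid\{\alpha\mid C_\alpha\cap\delta=x\}\notin I\}.\]
By the lemma and $\mu$-completeness, $L_\delta\neq\varnothing$. The lemma also gives $x\cap\delta\in L_\delta$ whenever $\delta<\delta'$ are in $E$ and $x\in L_{\delta'}$. So the sets $L_\delta$ are the levels of a tree of height $\kappa$, and each has size less than $\mu<\kappa$. By Kurepa's lemma such a tree has a cofinal branch. The union of the branch is a thread.

Under the assumption of (4), $\kappa$ is a singular cardinal in some extension, and hence a limit cardinal in $V$. The claim above now applies to every $\lambda<\kappa$, so by Lemma~\ref{lem:normal}(a) almost all $\alpha$ are regular, and thus weakly inaccessible. By induction on $i<\mu$, almost all $\alpha$ are weakly $i$-Mahlo. At successor steps apply (2) to the set of weakly $i$-Mahlo cardinals in $T$, and at limit steps use $\mu$-completeness.
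\end{proof}

\section{The First $\mu$-Mahlo Cardinal}\label{sec:mahlo}

We now show that neither the degree of Mahloness nor the number of sets reflecting together can be increased, even under the original assumptions of \cite{HK}.

\begin{theorem}\label{thm:mahlo}
Assume $\GCH$, let $\mu<\kappa$ be regular and uncountable, and suppose that $o(\kappa)\geq\mu$. There is a forcing extension in which:
\begin{enumerate}
\item there is a $(\kappa,\mu)$-reflective forcing which preserves all cardinals and keeps $\kappa$ a strong limit;
\item $\kappa$ is the first $\mu$-Mahlo cardinal above $\mu$;
\item the set $T$ of this forcing has $\mu$ stationary subsets with no common reflection point.
\end{enumerate}
\end{theorem}

The preparation adds a variant of the indexed squares of \cite{CFM}, whose threads bound the Mahlo degree. Reviving a measure by threading a generic object, and combining the measures obtained at different indices, is an idea from the construction of indecomposable ultrafilters; see \cite{Sheard,LRZ}. We will not write down the reflective forcing. We build the intended extension from an iterated ultrapower, in the spirit of \cite{Hayut}, and recognize it as generic by Bukovsk\'y's theorem.

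Fix normal measures $\tup{U_i\mid i<\mu}$ on $\kappa$, increasing in the Mitchell order, with ultrapower maps $j_i\colon V\to N_i$. They concentrate on pairwise disjoint sets, so there is $r\colon\kappa\to\mu$ with $j_i(r)(\kappa)=i$ for all $i$. Let $\Lambda$ be the set of inaccessible cardinals of $V$ in $(\mu,\kappa]$.

\begin{definition}
A \emph{system} on $\theta\leq\kappa$ is a sequence $\tup{<_m\mid m<\mu}$ of strict partial orders on $\theta$ such that, writing $P_m(\zeta)=\{\xi\mid\xi<_m\zeta\}$:
\begin{enumerate}
\item[(S1)] the orders increase with $m$, and their union is the usual order;
\item[(S2)] $P_m(\zeta)$ is closed in $\zeta$ and linearly ordered by $<_m$;
\item[(S3)] if $\xi\in\Lambda\cap P_m(\zeta)$, then $r(\xi)<m$.
\end{enumerate}
We write $P_m[\zeta]=P_m(\zeta)\cup\{\zeta\}$. The \emph{top} of a system on $\gamma+1$ is $\gamma$.
\end{definition}

For $\alpha\in\Lambda$, let $\QQ_\alpha$ consist of the systems with top in $\alpha\setminus\Lambda$, together with the empty system as the weakest condition. Put $q'\leq_\mu q$ if $q$ is a restriction of $q'$. For $i<\mu$, put $q'\leq_i q$ if in addition $q$ is empty, or the tops $\gamma$ of $q$ and $\gamma'$ of $q'$ satisfy $\gamma\in P_i[\gamma']$. Let $\QQ_{\alpha,i}=(\QQ_\alpha,\leq_i)$. Let $\PP=\PP_\kappa$ be the Easton support iteration which uses $\QQ_{\alpha,r(\alpha)}$ at each $\alpha\in\Lambda\cap\kappa$. Finally, let $\RR_i=\PP*\dot\QQ_{\kappa,i}$ for $i\leq\mu$. The model of the theorem is the extension by $\RR_\mu$.

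Suppose that $i<\mu$, and that the tops $\gamma_\xi$ of a $\leq_i$-chain converge to a limit ordinal $\gamma$. We extend the union of the chain to a system with top $\gamma$ by letting $P_m(\gamma)=\bigcup_\xi P_m(\gamma_\xi)$ for $m\geq i$, and $P_m(\gamma)=\varnothing$ for $m<i$. If $\gamma\notin\Lambda$, this is a $\leq_i$-lower bound. If $\gamma\in\Lambda$ and $r(\gamma)=i$, we add one more point, with $P_m(\gamma+1)=P_m[\gamma]$ for $m>i$ and $P_m(\gamma+1)=\varnothing$ otherwise. The result is a $\leq_{i+1}$-lower bound, which we call the \emph{cap} of the chain. Note that filters on $\QQ_{\alpha,i}$ are chains.

\begin{lemma}\label{lem:systems}
Let $\alpha\in\Lambda$. The following hold after forcing with $\PP_\alpha$.
\begin{enumerate}
\item If $q'\leq_l q$, then some $q''$ satisfies $q''\leq_0 q$ and $q''\leq_l q'$. So the identity is a projection from $\QQ_{\alpha,i}$ to $\QQ_{\alpha,l}$ whenever $i\leq l\leq\mu$.
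\item For $i<\mu$ and infinite $\beta<\alpha$, the conditions with top above $\beta$ form a dense, $|\beta|^+$-closed subset of $\QQ_{\alpha,i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\gamma\leq\gamma'$ be the two tops. Extend $q'$ by letting $P_m(\gamma'+1)$ be $P_m[\gamma']$ if $\gamma\in P_m[\gamma']$, and $P_m[\gamma]$ otherwise.

We prove (2) by induction on $\alpha$. By the induction hypothesis and the usual factoring of an Easton iteration, the members of $\Lambda$ are still inaccessible. A chain of length at most $\beta$ with tops above $\beta$ therefore cannot converge to a member of $\Lambda$. This gives closure.

For density, observe that any condition $q'$ can be stacked on a condition $q$ with top $\gamma$: shift $q'$ by $\xi\mapsto\gamma+1+\xi$, and put all the shifted points above $\gamma$ in every $<_m$. If $\gamma+1+\xi\in\Lambda$ then $\gamma+1+\xi=\xi$, so this is a condition, and it is $\leq_0q$. It remains to find, by induction on $\beta<\alpha$, one condition with top at least $\beta$. Successor steps follow by stacking. If $\beta\in\Lambda$, take the cap of the generic filter at stage $\beta$. For other limit $\beta$, build a $\leq_0$-chain along a cofinal sequence in $\beta$ of length $\cf^V(\beta)$, stopping once the top is at least $\beta$. Start with a top above $\cf^V(\beta)$ if $\beta$ is singular in $V$, and above $\sup(\Lambda\cap\beta)$ otherwise. In both cases no limit step lands in $\Lambda$.
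\end{proof}

So each $\RR_i$ has size $\kappa$, keeps $\kappa$ inaccessible, and adds no $\mu$-sequences of ordinals. If $K$ is generic for $\RR_i$ and $i\leq l\leq\mu$, we write $K^l$ for the generic filter which it induces on $\RR_l$. The same notation is used for the images of these forcings under elementary embeddings.

\begin{lemma}\label{lem:names}
There are $\RR_i$-names $\dot H_i$, for $i<\mu$, with the following properties.
\begin{enumerate}
\item If $K$ is $V$-generic for $\RR_i$, then $H=\dot H_i^K$ is $N_i$-generic for $j_i(\RR_{i+1})$, its first $\kappa+1$ stages are $K$, and $j_i''K^l\subseteq H^l$ whenever $i<l\leq\mu$.
\item $\tup{U_i,\dot H_i\mid i<l}\in j_l(V_\kappa)$ for every $l<\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first $\kappa+1$ stages of $j_i(\PP)$ are $\RR_i$, and $N_i[K]$ is closed under $\kappa$-sequences in $V[K]$. In $V[K]$, the rest of $j_i(\RR_{i+1})$ is $\kappa^+$-strategically closed, and by $\GCH$ only $\kappa^+$ of its dense sets lie in $N_i[K]$. So $V[K]$ has an $N_i[K]$-generic filter for it through any given condition. Choose one whose last coordinate contains the cap of the last coordinate of $K$. This gives (1).

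Property (1) depends only on $H_{\kappa^+}$ and its ultrapower by $U_i$, which are the same in $V$ and in $N_{i+1}$. So we may choose $\dot H_i$ inside $N_{i+1}$, of rank less than $j_i(\kappa)+\omega$. For $l>i$ this rank is below $j_l(\kappa)$, and $\dot H_i\in j_{i+1}(V_\kappa)\subseteq N_l$. Since $N_l$ is closed under $\kappa$-sequences, (2) follows.
\end{proof}

Let $\tup{M_i,j_{ik}\mid i\leq k\leq\mu}$ be the iteration with $M_0=V$, $M_{i+1}=\Ult(M_i,j_{0i}(U_i))$, and direct limits. Put $\kappa_i=j_{0i}(\kappa)$. The sequence $c=\tup{\kappa_i\mid i<\mu}$ is continuous and cofinal in $\kappa_\mu$, and $j_{0\mu}(r)(\kappa_i)=i$.

Let $K_0$ be $V$-generic for $\RR_0$. In $V[K_0]$ define
\[K_{i+1}=j_{0i}(\dot H_i)^{K_i},\qquad K_k=\bigcup_{i<k}j_{ik}''K_i^k\quad\text{for limit }k\leq\mu.\]
By induction, $K_k$ is $M_k$-generic for $j_{0k}(\RR_k)$, and $j_{ik}$ lifts to an elementary embedding
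\[j_{ik}\colon M_i[K_i^l]\to M_k[K_k^l]\qquad(i\leq k\leq l\leq\mu).\]
The successor step is Lemma~\ref{lem:names}(1) in $M_i$. At limit steps, every condition and every dense set comes from an earlier model.

Let $W_l=M_l[K_l,c\res l]$ be the least model of $\ZFC$ containing $M_l$ and these two sets. The construction from stage $i$ onwards is definable in $M_i[K_i]$, so $W_l\subseteq W_i$ for $i\leq l$.

We use Bukovsk\'y's theorem \cite{Bukovsky} (see also \cite{FFS}) in the following form. Let $M\subseteq W$ be transitive models of $\ZFC$ with the same ordinals, and let $\nu$ be an infinite cardinal of $M$. Suppose that for every $f\colon\theta\to\mathrm{Ord}$ in $W$ there is $F\in M$ such that $f(\xi)\in F(\xi)$ and $|F(\xi)|^M\leq\nu$ for all $\xi<\theta$. Then each set of ordinals in $W$ generates a $\nu^+$-c.c.\ generic extension of $M$.

\begin{lemma}\label{lem:generic}
For $l\leq\mu$, $W_l$ is a $\kappa_l^+$-c.c.\ generic extension of $M_l$. For $l<\mu$, $W_{l+1}$ is an extension of $M_{l+1}[K_{l+1}]$ by a $\kappa_l^+$-c.c.\ forcing of size at most $\kappa_l^+$. (Here $\kappa_l^+$ is computed in $M_l$.)
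\end{lemma}
\begin{proof}
The definition of $W_l$ uses only $\kappa,\mu,r$, the sequence $\tup{U_i,\dot H_i\mid i<l}$, and $K_0$. We prove the first assertion by induction on $l$, simultaneously for all such data which satisfy Lemma~\ref{lem:names} below $l$. The induction hypothesis is then a first-order statement whose only parameter is $l$. Since $l<\kappa$, if it holds in $V$ then it holds in $N_l$.

For the step from $l$ to $l+1$, note that by Lemma~\ref{lem:names}(2) the first $l$ steps can be carried out over $N_l$, with the same $K_0$. Each $j_{0i}(N_l)$ is closed under $\kappa_i$-sequences in $M_i$. So the iteration of $N_l$ is the restriction of the iteration of $V$, and it produces the same $\kappa_i$ and $K_i$. Its last model is $j_{0l}(N_l)=M_{l+1}$. By the induction hypothesis in $N_l$, the model $M_{l+1}[K_l,c\res l]$ is a $\kappa_l^+$-c.c.\ extension of $M_{l+1}$, and hence of $M_{l+1}[K_l]$.

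This last extension is generated by a subset of $\kappa_l$, so it is given by a $\kappa_l^+$-c.c.\ algebra $\BB$ of size at most $2^{\kappa_l}=\kappa_l^+$. Passing from $M_{l+1}[K_l]$ to $M_{l+1}[K_{l+1}]$ adds no subsets to $\BB$. So $\BB$ keeps its chain condition and the filter stays generic. This proves the second assertion. It also shows that $W_{l+1}$ is an extension of $M_{l+1}$ by a forcing of size $\kappa_{l+1}$.

Now let $l$ be a limit, and let $f\colon\theta\to\mathrm{Ord}$ be in $W_l$. For $i<l$, the partial function
\[f_i=\{\tup{\xi,\eta}\mid f(j_{il}(\xi))=j_{il}(\eta)\}\]
belongs to $W_i$. By induction there is a function $F_i\in M_i$, whose values have size at most $\kappa_i$ there, with $f_i(\xi)\in F_i(\xi)$ for $\xi\in\dom f_i$. Every pair $\tup{\xi,f(\xi)}$ is in the range of some $j_{il}$, and then $f(\xi)\in j_{il}(F_i)(\xi)$.

Write $j_{il}(F_i)=j_{0l}(u_i)(s_i)$, where $u_i\in V$ is a function on $[\kappa]^{<\omega}$ and $s_i\in[\kappa_l]^{<\omega}$. Since $\RR_0$ adds no $\mu$-sequences, $\tup{u_i\mid i<l}\in V$. So all the functions $j_{il}(F_i)$ belong to $Z=j_{0l}(\bigcup_{i<l}\rng u_i)$, which has size at most $\kappa_l$ in $M_l$. Working in $M_l$, let $F(\xi)$ be the union of those values $F'(\xi)$, for functions $F'\in Z$, which have size at most $\kappa_l$. Then $F$ is as required in Bukovsk\'y's theorem.
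\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mahlo}]
Let $V^*=M_\mu[K_\mu]$ and $W=W_\mu$. As $j_{0\mu}\colon V[K_0^\mu]\to V^*$ is elementary, it is enough to prove the three statements for $\kappa_\mu$ in $V^*$. By Lemma~\ref{lem:generic}, $W$ is a $\kappa_\mu^+$-c.c.\ generic extension of $V^*$.

We begin with the cardinals. For $i<\mu$, the models $M_i[K_i]$, $M_i[K_i^\mu]$ and $V^*$ have the same bounded subsets of $\kappa_i$, by Lemma~\ref{lem:systems}(2) and since $j_{i\mu}$ has critical point $\kappa_i$. From $W\subseteq W_0$ we see that $W$ has no new bounded subsets of $\kappa_0$, and in particular no new subsets of $\mu$. From $W\subseteq W_{l+1}$ and Lemma~\ref{lem:generic} we see that the cardinals of $V^*$ in $(\kappa_l,\kappa_{l+1})$ are preserved, and that $\kappa_{l+1}$ is inaccessible in $W$. Each $\kappa_l$ is a limit of preserved cardinals, and the chain condition takes care of the cardinals above $\kappa_\mu$. So all cardinals are preserved, and $\kappa_\mu$ is a strong limit in $W$.

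Next we find the ideal. For an $\RR_\mu$-name $\dot X$ for a subset of $\kappa$ and $i<\mu$, let $\varphi_i(\dot X)$ be the following statement in the forcing language of $\RR_i$: ``$\kappa$ belongs to the interpretation of $j_i(\dot X)$ by $(\dot H_i)^\mu$''. In the extension by $\PP$, say that $q\in\QQ_\kappa$ \emph{gives $\dot X$ the pattern} $A\subseteq\mu$ if, as a condition of $\QQ_{\kappa,i}$, it forces $\varphi_i(\dot X)$ for $i\in A$ and forces $\neg\varphi_i(\dot X)$ for $i\in\mu\setminus A$. The conditions which give $\dot X$ a pattern are dense in $\QQ_{\kappa,\mu}$. Indeed, by Lemma~\ref{lem:systems} we can decide the statements one by one along a $\leq_0$-chain of length $\mu$, and take a lower bound.

Transfer this notion to each $M_l$ by $j_{0l}$, and write $K_l=G_l*g_l$. Let $X=\dot X^{K_\mu}$ be a subset of $\kappa_\mu$ in $V^*$, and let $q\in g_\mu$ give $\dot X$ the pattern $A$. We claim that
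\begin{equation}\label{eq:pattern}
\kappa_l\in X\iff l\in A\qquad\text{for all sufficiently large }l<\mu.
\end{equation}
Choose $k<\mu$ such that $\dot X=j_{k\mu}(\dot X_k)$ for some $\dot X_k$, and $q=j_{k\mu}(q)\in g_k^\mu$. Then $q$ is a restriction of a member of $g_k$, so by (S1) we have $q\in g_k^i$ for some $i\in[k,\mu)$. Let $i\leq l<\mu$ and $\dot X_l=j_{kl}(\dot X_k)$. Then $q\in g_k^l\subseteq g_l$. By the elementarity of $j_{l\mu}\colon M_l[G_l]\to M_\mu[G_\mu]$, $q$ gives $\dot X_l$ the pattern $A$. Hence $l\in A$ exactly when $\kappa_l$ is in the interpretation of $j_{l,l+1}(\dot X_l)$ by $K_{l+1}^\mu$. Since $j_{l+1,\mu}$ fixes $\kappa_l$, this happens exactly when $\kappa_l\in X$.

In $V^*$, let $I$ consist of the sets with a name to which some member of $g_\mu$ gives a non-stationary pattern. By \eqref{eq:pattern}, $X\in I$ if and only if $c^{-1}(X)$ is non-stationary. Take a forcing in $V^*$ which yields $W$, and restrict it to a condition that forces what we have shown about $W$, $c$ and $I$. This proves (1).

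We now write $\Lambda$ and $r$ for their images under $j_{0\mu}$. Every inaccessible $\alpha\in(\mu,\kappa_\mu)$ of $V^*$ is in $\Lambda$. The union of the sets $P_{r(\alpha)}(\gamma)$, over the tops $\gamma$ of the conditions in the generic filter at stage $\alpha$, is a club in $\alpha$. By (S3), every $\xi\in\Lambda$ in this club has $r(\xi)<r(\alpha)$. It follows by induction that $\alpha$ is not $(r(\alpha)+1)$-Mahlo. On the other hand $\kappa_\mu$ is inaccessible, so it is $\mu$-Mahlo by (1) and Theorem~\ref{thm:zfc}. This proves (2).

For (3), let $S_i=\{\xi\in\Lambda\cap T\mid r(\xi)\geq i\}$ for $i<\mu$. Each $S_i$ contains a tail of $\rng c$, so it is stationary in $V^*$. Let $\zeta<\kappa_\mu$ be a limit ordinal. If $\cf(\zeta)\leq\mu$, then some club of $\zeta$ avoids $\Lambda$. If $\cf(\zeta)>\mu$, then in the system $\bigcup g_\mu$ some $P_i(\zeta)$ is a club of $\zeta$, and it avoids $S_i$.
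\end{proof}

\begin{corollary}
The following are equiconsistent.
\begin{enumerate}
\item There is a measurable cardinal of Mitchell order $\omega_1$.
\item The first $\omega_1$-Mahlo cardinal $\kappa$ carries a $(\kappa,\omega_1)$-reflective forcing which preserves all cardinals.
\end{enumerate}
\end{corollary}
\begin{proof}
Given (1), pass to an inner model of (1) and $\GCH$, and apply Theorem~\ref{thm:mahlo}. Given (2), we may assume that no inner model has a cardinal $\alpha$ with $o(\alpha)=\alpha^{++}$. Then the core model is unchanged by set forcing. By Mitchell's theorem \cite{Mitchell}, a singular cardinal of cofinality $\omega_1$ which is regular in the core model has Mitchell order at least $\omega_1$ there.
\end{proof}

\section{The First Inaccessible Cardinal}\label{sec:inacc}

For countable cofinality no degree of Mahloness is needed.

\begin{theorem}\label{thm:inacc}
Let $\kappa$ be strongly compact and let $\delta>\kappa$ be inaccessible. There is a forcing extension in which $\kappa$ is the first inaccessible cardinal, and some weakly homogeneous forcing changes the cofinality of $\kappa$ to $\omega$ without adding bounded subsets to $\kappa$.
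\end{theorem}

The conditions of the homogeneous forcing will themselves be forcings, placed on disjoint sets of coordinates so that they can be amalgamated. We isolate a property of the ground model which ensures that this adds no bounded sets. Then we show that the property follows from strong compactness, and that it survives making $\kappa$ the first inaccessible. Throughout the section $\kappa<\delta$ are inaccessible.

\begin{definition}
A generic extension $W$ of $V$ is \emph{mild} if it has no new bounded subsets of $\kappa$, and in $W$ every function from an ordinal below $\kappa$ into $V$ is a union of countably many functions from $V$. A forcing is mild if all its extensions are. We say that $W$ \emph{covers} $x\in V$ if in $W$, $x$ is a countable union of sets that belong to $V$ and have size less than $\kappa$ there.
\end{definition}

If $h=\bigcup_m h_m$ is such a union of functions, then $\tup{\dom h_m\mid m<\omega}$ is coded by a bounded subset of $\kappa$, so it is in $V$. In particular, intermediate models of a mild extension are mild.

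The next lemma is a relative of two known facts: strongly compact Prikry forcing absorbs distributive forcings (see \cite{Gitik}), and Woodin's $\lambda$-good forcings have generics in the setting of $I_0$ (see \cite{Shi}). Its role resembles that of the interpolation lemma in the work on Solovay models at singular cardinals \cite{DPT,ST}, where $\kappa$ has a high degree of supercompactness in the ground model.

\begin{lemma}\label{lem:absorb}
Let $Q\in V$ be mild, let $W$ be a generic extension which covers $\power(Q)^V$, and let $B\in W$ be an open subset of $Q$. If some generic extension of $W$ has a $V$-generic filter on $Q$ disjoint from $B$, then $W$ has one. In particular, $W$ has $V$-generic filters through every condition of $Q$.
\end{lemma}
\begin{proof}
In $W$, write the family of dense open subsets of $Q$ from $V$ as $\bigcup_n\cD_n$, with each $\cD_n\in V$ of size less than $\kappa$. Consider the tree of finite attempts to list the following objects in order type $\omega$:
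\begin{itemize}
\item for each $n$, a sequence $\tup{\cD_{n,m}\mid m<\omega}\in V$ with union $\cD_n$;
\item for each $n$ and $m$, a choice function $h_{n,m}\in V$ on $\cD_{n,m}$.
\end{itemize}
We require that all the values of the functions listed are pairwise compatible and lie outside $B$. This tree is in $W$.

If $g$ is $V$-generic and disjoint from $B$, then for each $n$ there is in $V[g]$ a choice function on $\cD_n$ with values in $g$. Decomposing these by mildness gives an infinite branch. Well-foundedness is absolute, so $W$ has an infinite branch too. The values along it are pairwise compatible and meet every dense open set of $V$, so their upward closure is a $V$-generic filter. It avoids $B$, since $B$ is open. For the last assertion, let $B$ be the set of conditions incompatible with the given one.
\end{proof}

\begin{definition}
Let $\gamma<\kappa$ and let $E\subseteq\delta$ be a club. A \emph{$(\gamma,E)$-ladder} over $V$ consists of an increasing sequence $\tup{\lambda_i\mid i\leq\gamma+1}\in V$ of members of $E$ and a sequence $\tup{z_i\mid i\leq\gamma}$ of bounded subsets of $\delta$, such that each $M_i=V[\tup{z_l\mid l\leq i}]$ is a mild extension of $V$ by a forcing in $V_{\lambda_{i+1}}$, and covers $V_{\lambda_i}$. We say that $V$ \emph{has ladders} if for all $\gamma$ and $E$, some generic extension contains a $(\gamma,E)$-ladder.
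\end{definition}

We always shrink $E$ so that it consists of fixed points of the $\beth$ function above $\kappa$.

\begin{remark}
We will twice construct a sequence by recursion along a ladder, choosing at step $i$ a set of rank less than $\delta$ in $M_i$. If $A\subseteq\delta$ codes $V_\delta$, then all such sets belong to $L[A,\tup{z_l\mid l\leq i}]$. We always choose the least suitable set in the canonical well-order of that model. Our requirements will be absolute between generic extensions, so the sequence of choices made before step $i$ will belong to $M_i$.
\end{remark}

\begin{theorem}\label{thm:homog}
If $V$ has ladders, then there is a weakly homogeneous forcing which changes the cofinality of $\kappa$ to $\omega$ and adds no bounded subsets to $\kappa$.
\end{theorem}
\begin{proof}
A \emph{code} is a triple $p=(a,Q,\tau)\in V_\delta$, where $a\subseteq\delta$, $Q$ is a mild forcing, and $\tau=\tup{\tau_\xi\mid\xi\in a}$ is a sequence of open subsets of $Q$. For a $V$-generic $g\subseteq Q$, define $\tau[g]\colon a\to2$ by $\tau[g](\xi)=1$ if and only if $g$ meets $\tau_\xi$. A \emph{value} of $p$ is a function of the form $\tau[g]$, where $g$ may lie in a further generic extension. A function \emph{realizes} $p$ if it contains a value of $p$. For $q\in Q$, let $p\res q$ be the code obtained by restricting $Q$ and $\tau$ below $q$.

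The statements ``$k$ realizes $p$'' and ``$k$ is contained in a value of $p$'' become $\Sigma^1_1$ once $k$, $p$ and $\power(Q)^V$ are made countable. So they have the same truth value in all generic extensions containing $k$.

Let $\bA$ be the set of codes, preordered as follows: $(a',Q',\tau')\leq p$ if $Q'$ forces that $\tau'[\dot g]$ realizes $p$. Codes are obtained from ladders in the following way.
\begin{itemize}
\item[$(*)$] If $k\in M_i$ maps a set of ordinals $a\in V_{\lambda_{i+1}}$ into $2$, then $k$ is a value of a code $(a,Q,\tau)\in V_{\lambda_{i+1}}$. Given a statement about $k$ which is true in $M_i$, with parameters from $V$, we can arrange that $Q$ forces it about $\tau[\dot g]$.
\end{itemize}
To see this, take a name for $k$ in a forcing which yields $M_i$, and restrict to a condition of the generic filter which forces mildness and the given statement.

Every permutation of $\delta$ induces an automorphism of $\bA$, by reindexing $\tau$. So for weak homogeneity it is enough to show that two codes with disjoint first coordinates are compatible. Take a ladder such that both are in $V_{\lambda_0}$. By Lemma~\ref{lem:absorb} each has a value in $M_0$. Applying $(*)$ to the union of the two values gives a common extension.

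In $M_0$ the cofinality of $\kappa$ is $\omega$. So by $(*)$ there is a code $p_0=(\kappa,Q,\tau)$ whose values are characteristic functions of cofinal subsets of $\kappa$ of order type $\omega$. Say that $(a',Q',\tau')\leq p_0$ assigns $\alpha$ to $n$ if $Q'$ forces that $\alpha$ is the $n$-th member of the set given by $\tau'[\dot g]\res\kappa$. Assignments persist to stronger codes. Passing from $p'$ to $p'\res q$, we see that below $p_0$ it is dense to assign an ordinal to any given $n$, and dense to assign some ordinal above any given $\beta<\kappa$. So $p_0$ forces $\cf(\kappa)=\omega$, and by homogeneity every condition does.

To show that no bounded subsets are added, we need a way to meet a dense set starting from an arbitrary value.

\begin{lemma}\label{lem:seal}
Let $p=(a,Q,\tau)$ be a code and let $D\subseteq\bA$ be dense. There is $D(p)\subseteq D$, of size at most $|Q|$, such that every value of $p$ is contained in a value of a member of $D(p)$.
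\end{lemma}
\begin{proof}[Proof of Lemma]
Given $q\in Q$, take $p'\in D$ below $p\res q$. A value of $p'$ contains $\tau[g]$ for some $V$-generic $g$ with $q\in g$. By absoluteness, $V[g]$ satisfies that $\tau[g]$ is contained in a value of $p'$, and some $q'\leq q$ forces this. So densely many $q'$ force this for some $p'\in D$. Choose one $p'$ for each of them.
\end{proof}

Suppose that $p$ forces $\dot y\subseteq\gamma$, where $\gamma<\kappa$. For $i<\gamma$ let $D_i$ be the dense set of codes deciding whether $i\in\dot y$. Let $E$ be a club of $\lambda<\delta$ such that $p\in V_\lambda$, and $D_i(p')\in V_\lambda$ for all $i<\gamma$ and all codes $p'\in V_\lambda$. Take a $(\gamma,E)$-ladder. By recursion we construct an increasing sequence of functions $k_i\colon\lambda_i\to2$, for $i\leq\gamma$, such that $k_i\in M_i$, $k_0$ realizes $p$, and $k_{i+1}$ realizes a member of $D_i$. At each step we fill the rest of the domain with zeros.

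Lemma~\ref{lem:absorb} gives $k_0$. At a limit $i$ take the union, which is in $M_i$ by the remark. Given $k_i$, by $(*)$ and Lemma~\ref{lem:seal} it is contained in a value of some $(a',Q',\tau')\in D_i\cap V_{\lambda_{i+1}}$. Apply Lemma~\ref{lem:absorb} in $M_{i+1}$ to the set of conditions of $Q'$ which force $\tau'[\dot g](\xi)=1-k_i(\xi)$ for some $\xi<\lambda_i$. It shows that such a value exists in $M_{i+1}$, and this gives $k_{i+1}$.

Let $y$ be the set of $i<\gamma$ such that $k_\gamma$ realizes a code forcing $i\in\dot y$. Then $y\in M_\gamma$, so $y\in V$. Let $D_i^y\in V$ be the set of codes which decide whether $i\in\dot y$ in agreement with $y$. Now $k_\gamma$ realizes $p$, and for every $i<\gamma$ it realizes a member of $D_i^y$. By $(*)$ there is a code $p^*$ all of whose values have these two properties. In particular $p^*\leq p$.

Let $p'=(a',Q',\tau')\leq p^*$ and $i<\gamma$. Every value of $p'$ contains a value of $p^*$, so some $q\in Q'$ forces that $\tau'[\dot g]$ realizes a particular member of $D_i^y$. Then $p'\res q$ extends both $p'$ and that member. Thus $D_i^y$ is dense below $p^*$ for every $i$, and $p^*$ forces $\dot y=\check y$.
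\end{proof}

\begin{lemma}\label{lem:compact}
If $\kappa$ is strongly compact, then $V$ has ladders.
\end{lemma}
\begin{proof}
Choose any increasing sequence $\tup{\lambda_i\mid i\leq\gamma+1}$ in $E$. Let $X_i=\power_\kappa(V_{\lambda_i})$, let $U_\gamma$ be a fine $\kappa$-complete ultrafilter on $X_\gamma$, and let $U_i$ be its projection under $x\mapsto x\cap V_{\lambda_i}$. Consider the tree Prikry forcing with $U_i$. Its conditions are the trees $S\subseteq X_i^{<\omega}$ with a stem, in which each node from the stem on has a set of immediate successors in $U_i$. Write $S_t$ for the set of nodes of $S$ comparable with $t$. We use two standard facts (see \cite{Gitik}). The forcing adds no bounded subsets to $\kappa$. For each dense open $D$, every condition has an extension $S$ with the same stem such that, for some $n$, $S_t\in D$ for all $t\in S$ of length $n$.

A sequence $\vec x=\tup{x_n\mid n<\omega}$ is generic for this forcing if and only if, for every map $t\mapsto A_t\in U_i$ in $V$, we have $x_n\in A_{\vec x\res n}$ for all large $n$. Necessity follows by density. For sufficiency, given $D$, choose for each stem $s$ a tree $S^s$ as above. Let $A_t$ be the intersection of the successor sets of $t$ in the finitely many $S^s$ with $s\subseteq t\in S^s$. Then $\vec x$ is a branch of $S^{\vec x\res m}$ for large $m$, and hence of a member of $D$.

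Let $\vec x$ be generic for $U_\gamma$. By this criterion, $\tup{x_n\cap V_{\lambda_i}\mid n<\omega}$ is generic for $U_i$. Let $z_i$ code this sequence, using bijections chosen in $V$. Then $M_i=V[z_i]$ is an extension by a forcing in $V_{\lambda_{i+1}}$, and it covers $V_{\lambda_i}$ by fineness.

For mildness, let $\dot h$ name a function from $\beta<\kappa$ into $V$. By $\kappa$-completeness there are densely many $S$ such that for every $\xi<\beta$ there is $n_\xi$ for which all $S_t$, with $t$ of length $n_\xi$, decide $\dot h(\xi)$. If such an $S$ is in the generic filter, then $h\res\{\xi\mid n_\xi=n\}\in V$ for each $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inacc}]
By Lemma~\ref{lem:compact} and Theorem~\ref{thm:homog}, it is enough to make $\kappa$ the first inaccessible while preserving the existence of ladders. We do so by two forcings of size less than $\delta$. For each of them, every club of $\delta$ in the extension contains a club of the ground model. So by density we need only show the following: given a condition and a $(\gamma,E)$-ladder over the ground model, there is a generic filter through that condition over whose extension the same sequences form a ladder.

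First force with the closed bounded subsets of $\kappa$ which contain no inaccessible cardinals, ordered by end extension. The conditions with maximum above $\beta$ form a dense $|\beta|^+$-closed set, so this forcing adds no sequences of length less than $\kappa$, and is mild. By Lemma~\ref{lem:absorb}, $M_0$ contains a generic club $C$ through the given condition. Each $M_i$ is an extension of $V[C]$ by a quotient forcing of rank less than $\lambda_{i+1}$. Every member of $V[C]_{\lambda_i}$ has a name in $V_{\lambda_i}$, and every function into $V[C]$ is obtained by interpreting a function whose values are names. So covering and mildness hold over $V[C]$.

Rename this extension $V$. Now $V$ has ladders, $\kappa$ is inaccessible, and there is a club $C\subseteq\kappa$ consisting of $\omega$ and singular strong limit cardinals. For $\alpha\in C$ let $\alpha^*$ be the next member of $C$, and let $\theta_\alpha=(2^\alpha)^+$. The second forcing is the full support product
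\[\EE=\prod_{\alpha\in C}\Col(\theta_\alpha,\alpha^*).\]
For $\alpha\in C$ it factors as $\EE_{<\alpha}\times\EE_{\geq\alpha}$, where the first factor has size at most $2^\alpha$ and the second is $\theta_\alpha$-closed. By Easton's lemma, all new $\alpha$-sequences of ordinals are added by $\EE_{<\alpha}$. So $\kappa$ stays inaccessible. Every smaller inaccessible lies in some interval $(\theta_\alpha,\alpha^*)$ and is collapsed.

If $M$ is a mild extension of $V$, let $\EE^M$ be the product as computed in $M$. It has the same factors $\Col(\theta_\alpha,\alpha^*)$ and the same initial parts $\EE_{<\alpha}$, and $\EE^M_{\geq\alpha}$ is $\theta_\alpha$-closed in $M$. Say that a condition $e$, possibly from a larger model, \emph{settles} $M$ if for every dense open $D\subseteq\EE^M$ in $M$ there are $\alpha\in C$ and $u\in\EE^M_{\geq\alpha}$ weaker than $e$ such that
\begin{equation}\label{eq:reduce}
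\{s\in\EE_{<\alpha}\mid s\cup u\in D\}\text{ is dense in }\EE_{<\alpha}.
\end{equation}

Fix a $(\gamma,E)$-ladder and a condition $e_{-1}\in\EE$. Put $M_{-1}=V$, and fix $\bar\alpha\in C$ above $\gamma$. We construct decreasing conditions $e_i\in\EE^{M_i}$, for $-1\leq i\leq\gamma$, all equal below $\bar\alpha$, such that $e_{i+1}$ settles $M_i$. At limits take the coordinatewise union. It is a condition by the choice of $\bar\alpha$, and it is in $M_i$ by the remark.

Suppose that $e_i$ is given. The dense open subsets of $\EE^{M_i}$ in $M_i$ have names in $V_{\lambda_{i+1}}$. So in $M_{i+1}$ they form a union $\bigcup_n\cD_n$, where each $\cD_n\in M_i$ has size at most $\alpha_n$ for some $\alpha_n\in C\setminus\bar\alpha$. We extend $e_i$ in $\omega$ steps. At step $n$, working in $M_i$, run through the at most $2^{\alpha_n}$ pairs $\tup{D,s}\in\cD_n\times\EE_{<\alpha_n}$. For each pair, strengthen the part of the condition from $\alpha_n$ on, so that its union with some extension of $s$ lies in $D$. By $\theta_{\alpha_n}$-closure we end with an upper part $u\in M_i$ which satisfies \eqref{eq:reduce} for all $D\in\cD_n$. The coordinatewise union of these $\omega$ conditions is in $\EE^{M_{i+1}}$ and settles $M_i$.

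Let $H$ be $M_\gamma$-generic for $\EE^{M_\gamma}$ with $e_\gamma\in H$. Each $H\cap\EE_{<\alpha}$ is generic, so by \eqref{eq:reduce} the filter $H\cap\EE^{M_i}$ is $M_i$-generic for every $i$, including $i=-1$. Identify all these filters with the sequence of collapsing functions which they determine, still denoted by $H$. Then $M_i[H]$ is an extension of $V$, and therefore of $V[H]$, by a forcing of rank less than $\lambda_{i+1}$. As before, it covers $V[H]_{\lambda_i}$.

It remains to check that $M_\gamma[H]$ is mild over $V[H]$. A bounded subset of $\kappa$ in $M_\gamma[H]$ has an $\EE_{<\alpha}$-name of rank less than $\kappa$, for some $\alpha$, and this name is in $V$. For the second requirement it is enough to consider functions $h$ from some $\beta<\kappa$ to the ordinals. Such an $h$ has an $\EE_{<\alpha}$-name $\dot h\in M_\gamma$. Let $v$ be the partial function on $\beta\times\EE_{<\alpha}$ which sends $\tup{\xi,s}$ to the ordinal that $s$ forces $\dot h(\xi)$ to be. Since $M_\gamma$ is mild over $V$, we have $v=\bigcup_m v_m$ with $v_m\in V$. Then $h$ is the union of the functions
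\[\{\tup{\xi,v_m(\xi,s)}\mid\tup{\xi,s}\in\dom v_m,\ s\in H\},\qquad m<\omega,\]
and each of them is in $V[H]$. So our sequences form a ladder over $V[H]$.
\end{proof}

\section{Some Questions}

Each construction leaves open a strengthening which the corresponding conjecture did not ask for. The forcing of Theorem~\ref{thm:inacc} collapses the cardinals between $\kappa$ and $\delta$.

\begin{question}
Can a weakly homogeneous forcing make the first inaccessible $\kappa$ singular, while adding no bounded subsets to $\kappa$ and preserving $\kappa^+$?
\end{question}

We do not claim that the forcing of Theorem~\ref{thm:mahlo} is weakly homogeneous. By the proof of Theorem~\ref{thm:zfc}, a weakly homogeneous example would have to singularize every member of a ground model stationary set of regular cardinals below $\kappa$.

\begin{question}
Can a weakly homogeneous forcing give the first $\omega_1$-Mahlo cardinal cofinality $\omega_1$ without collapsing it?
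\end{question}

\end{document}
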